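\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\title{Short Proofs for Almost Unimodular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia Guinto and Nelson proved that the Plancherel weight of a locally compact group is almost periodic, or strictly semifinite, exactly when the modular function has open kernel. We give a short proof of this theorem, including its description of the centralizer, that stays inside $L^2(G)$ and rests on one limit formula for the weight. We then give short proofs of their theorems on factorial representations, on the scaling of Murray--von Neumann dimension by covolume, and on the Atiyah--Schmid formula. None of the proofs needs second countability.
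\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a locally compact group with left Haar measure $\mu_G$ and modular function $\Delta_G$. The group von Neumann algebra $L(G)$ carries the Plancherel weight $\varphi_G$, whose modular operator is multiplication by $\Delta_G$ on $L^2(G)$. A weight is \emph{almost periodic} if its modular operator is diagonalizable \cite{Con72}, and \emph{strictly semifinite} if it remains semifinite on its centralizer. The main purpose of this note is to simplify the proof of the following theorem of Garcia Guinto and Nelson \cite[Theorem A]{GGN25}.

\begin{thmalpha}[Theorem~\ref{thm:main}]\label{A}
Each of the following conditions on a locally compact group $G$ implies the others:
\begin{enumerate}[label=(\roman*)]
\item the subgroup $G_1:=\ker\Delta_G$ is open;
\item $\varphi_G$ is strictly semifinite;
\item $\varphi_G$ is almost periodic;
\item multiplication by $\Delta_G$ on $L^2(G)$ has an eigenvector.
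\end{enumerate}
When they hold, the set of eigenvalues is $\Delta_G(G)$, and the centralizer of $\varphi_G$ is a copy of $L(G_1)$ on which $\varphi_G$ is the Plancherel weight of $\mu_G|_{G_1}$.
\end{thmalpha}

\noindent Following \cite{GGN25}, such groups are called \textbf{almost unimodular}. The original proof reaches (iii) from (ii) through the basic construction and a central support result of \cite{GGLN25}. It obtains (i) from a measure theoretic criterion for openness, finds the centralizer with Takesaki's conditional expectation, and identifies the restricted weight through full left Hilbert algebras. For totally disconnected groups the centralizer had been computed by Raum \cite{Rau19}. Miyamoto \cite{Miy25} gave a second proof of (i)$\Leftrightarrow$(ii) and of the statement about the restricted weight. His argument applies to all closed subgroups, and it uses induced representations and the theory of supports over the Fourier algebra (see also \cite[Theorem 7.5]{KKS16}). Extensions to twisted group algebras and to quantum groups, which we do not treat, appear in \cite{GG25,GGM25,GGHN26}.

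Our proof uses none of these tools. It consists of three observations. First, a small translate of an eigenvector of $\Delta_G$ cannot be orthogonal to it, so the eigenvalue does not move and $G_1$ is open. This is the familiar Hilbert space argument for Steinhaus's theorem. Second, restriction to $L^2(G_1)$ is an isomorphism from the centralizer onto $L(G_1)$. Third,
\[
\varphi_G(x^*x)=\lim_i\|xu_i\|^2\qquad x\in L(G)
\]
for every approximate identity $(u_i)$. Choosing the $u_i$ in $C_c(G_1)$ shows that restriction preserves the weights, and strict semifiniteness follows at no further cost. The limit formula is a routine fact about bounded vectors, in the spirit of \cite[Section 2]{Haa78}, and we prove it in Lemma~\ref{lem:limit}. The whole proof of Theorem~\ref{A} is that lemma together with Section~\ref{sec:main}.

The remaining sections treat the other three lettered theorems of \cite{GGN25}, which are stated there for second countable groups. In Section~\ref{sec:reps} we deduce the first of them directly from Theorem~\ref{A}.

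\begin{thmalpha}[Theorem~\ref{thm:factor}]\label{B}
If $G$ is almost unimodular, then induction from $G_1$ to $G$ preserves the class of factorial square integrable representations.
\end{thmalpha}

Section~\ref{sec:dim} concerns the dimension theory of \cite{GGLN25}. Its modules are the normal representations of $\ip{L(G),e_G}$, where $e_G$ is the projection onto $L^2(G_1)$. For a closed subgroup $H$ of finite covolume, we denote the covolume by $[\mu_G:\mu_H]$.

\begin{thmalpha}[Theorem~\ref{thm:scaling}]\label{C}
Let $H$ have finite covolume in an almost unimodular group $G$, with $\Delta_H(H)=\Delta_G(G)$. The assignments $\lambda_H(t)\mapsto\lambda_G(t)$ and $e_H\mapsto e_G$ extend uniquely to a normal unital embedding $\theta\colon\ip{L(H),e_H}\to\ip{L(G),e_G}$, and every module $(\pi,\cH)$ satisfies
\[
\dim_{(L(H),\varphi_H)}(\pi\circ\theta,\cH)=[\mu_G:\mu_H]\dim_{(L(G),\varphi_G)}(\pi,\cH).
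\]
\end{thmalpha}

\noindent The proof in \cite{GGN25} uses a Borel section of $G/H$, an operator valued weight, and a Pimsner--Popa type basis, and the authors suggest that second countability may be unnecessary. We confirm this by replacing the section with a continuous cut-off function and writing both dimensions as ordinary operator traces. Computing equivariant traces against a cut-off goes back to Atiyah \cite{Ati76} and Connes and Moscovici \cite{CM82}; see also \cite{Wan14}, and \cite[Lemma 4.3]{Pet11} for the scaling formula for lattices. The same trace formula reduces the generalized Atiyah--Schmid formula (cf.\ \cite{AS77} and \cite[Theorem 3.3.2]{GHJ89}) to Parseval's identity.

\begin{thmalpha}[Theorem~\ref{thm:AS}]\label{D}
In the setting of Theorem~\ref{C}, every irreducible square integrable representation $(\pi,\cH)$ of $G$ is induced from such a representation $\pi_1$ of $G_1$, and extends to a module $(\widetilde\pi,\cH)$. If $d_{\pi_1}$ is the formal degree of $\pi_1$, then
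\[
\dim_{(L(H),\varphi_H)}(\widetilde\pi\circ\theta,\cH)=d_{\pi_1}[\mu_G:\mu_H].
\]
\end{thmalpha}

\noindent As in \cite{GGN25}, the versions of Theorems~\ref{C} and~\ref{D} proved below do not assume $\Delta_H(H)=\Delta_G(G)$.

\section{Preliminaries}

Groups are locally compact and Hausdorff, and $ds$ stands for $d\mu_G(s)$. The modular function is normalized by $\mu_G(Es)=\Delta_G(s)\mu_G(E)$, and we use the same symbol for the corresponding multiplication operator on $L^2(G)$. The regular representations are
\[
[\lambda_G(s)\xi](t)=\xi(s^{-1}t),\qquad [\rho_G(s)\xi](t)=\Delta_G(s)^{1/2}\xi(ts),
\]
and $L(G)=\lambda_G(G)''$. Since $\Delta_G$ is a homomorphism,
\begin{equation}\label{eq:comm}
\Delta_G\,\lambda_G(s)=\Delta_G(s)\,\lambda_G(s)\,\Delta_G\qquad s\in G.
\end{equation}
For $g\in C_c(G)$, right convolution by $g$ is given by
\begin{equation}\label{eq:conv}
\xi*g=\int_G g(s)\Delta_G(s)^{-1/2}\rho_G(s^{-1})\xi\,ds\qquad \xi\in L^2(G),
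\end{equation}
so it is a bounded operator commuting with $L(G)$. If instead $\xi$ is fixed and $g\mapsto\xi*g$ is bounded for the $L^2$-norm, its extension is denoted $\lambda_G(\xi)\in L(G)$. By definition, $\varphi_G(x^*x)=\|\xi\|^2$ if $x=\lambda_G(\xi)$, and $\varphi_G(x^*x)=\infty$ if $x\in L(G)$ is not of this form.

We take for granted the standard description of this weight \cite[Section VII.3]{Tak03}. It is faithful, normal and semifinite, and $\lambda_G(\xi)\mapsto\xi$ identifies its GNS space with $L^2(G)$. The modular operator is $\Delta_G$, so the modular group acts by
\[
\Delta_G^{it}\lambda_G(\xi)\Delta_G^{-it}=\lambda_G(\Delta_G^{it}\xi),
\]
and the centralizer $L(G)^{\varphi_G}$ consists of the elements of $L(G)$ commuting with $\Delta_G$. The modular conjugation, which is not needed for Theorem~\ref{A}, is $[J\xi](s)=\Delta_G(s)^{-1/2}\overline{\xi(s^{-1})}$. It reverses convolution products and satisfies $J\lambda_G(s)J=\rho_G(s)$ and $JL(G)J=L(G)'$.

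An \emph{approximate identity} is a net of non-negative functions $u_i\in C_c(G)$ of integral one whose supports shrink to the identity. For every $\xi\in L^2(G)$, both $u_i*\xi$ and $\xi*u_i$ converge to $\xi$.

\begin{lem}\label{lem:limit}
For every approximate identity $(u_i)$ and every $x\in L(G)$, one has $\varphi_G(x^*x)=\lim_i\|xu_i\|^2$ in $[0,\infty]$.
\end{lem}
\begin{proof}
If $x=\lambda_G(\xi)$, then $xu_i=\xi*u_i\to\xi$. It remains to show that $x$ has this form whenever $\|xu_i\|$ does not tend to infinity. In that case a subnet of $(xu_i)$ converges weakly to some $\xi$. Along this subnet, \eqref{eq:conv} gives the weak limits
\[
\xi*g=\lim\,(xu_i)*g=\lim x(u_i*g)=xg\qquad g\in C_c(G).\qedhere
\]
\end{proof}

\section{Almost Unimodular Groups}\label{sec:main}

\begin{thm}[Theorem~\ref{A}]\label{thm:main}
Let $G$ be a locally compact group and put $G_1:=\ker\Delta_G$. These conditions are equivalent:
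\begin{enumerate}[label=(\roman*)]
\item $G_1$ is open;
\item $\varphi_G$ is strictly semifinite;
\item $\varphi_G$ is almost periodic;
\item the operator $\Delta_G$ has an eigenvector.
\end{enumerate}
When they hold, the point spectrum of $\Delta_G$ is $\Delta_G(G)$, and $L(G)^{\varphi_G}=\lambda_G(G_1)''$. Moreover, restriction to $L^2(G_1)$ is an isomorphism $L(G)^{\varphi_G}\to L(G_1)$ carrying $\varphi_G$ to the Plancherel weight $\varphi_{G_1}$ of $\mu_G|_{G_1}$.
\end{thm}
\begin{proof}
\textbf{(i)$\Rightarrow$(iii):} The level sets of $\Delta_G$ are the cosets of $G_1$. They are open, so each has positive measure and a compact set meets only finitely many of them. Hence
\begin{equation}\label{eq:decomp}
L^2(G)=\bigoplus_{\delta\in\Delta_G(G)}L^2(\Delta_G^{-1}(\delta))
\end{equation}
with non-zero summands. This diagonalizes $\Delta_G$ and gives its point spectrum.

\medskip\noindent\textbf{(iii)$\Rightarrow$(iv):} This is immediate.

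\medskip\noindent\textbf{(iv)$\Rightarrow$(i):} Let $\xi$ be an eigenvector, with eigenvalue $\delta>0$. By \eqref{eq:comm}, $\lambda_G(s)\xi$ is an eigenvector with eigenvalue $\Delta_G(s)\delta$, so it is orthogonal to $\xi$ unless $s\in G_1$. Thus the subgroup $G_1$ contains the open neighborhood $\{s:\ip{\lambda_G(s)\xi,\xi}\neq0\}$ of the identity, and is open.

\medskip\noindent\textbf{(ii)$\Rightarrow$(iv):} The centralizer contains some $\lambda_G(\xi)\neq0$, and then $\Delta_G^{it}\xi=\xi$ for all $t$.

\medskip\noindent\textbf{(i)$\Rightarrow$(ii) and the remaining claims:} As $G_1$ is open, $\mu_G|_{G_1}$ is a left Haar measure. For $x\in L(G)$ let $\Phi(x)$ be the compression of $x$ to $L^2(G_1)$. Then $\Phi(\lambda_G(s))$ equals $\lambda_{G_1}(s)$ for $s\in G_1$ and vanishes otherwise, so $\Phi(L(G))\subset L(G_1)$ by weak continuity.

Elements of the centralizer preserve the eigenspace $L^2(G_1)$, so on the centralizer $\Phi$ is simply restriction, a normal $*$-homomorphism. It is injective there: an element of $L(G)$ that vanishes on $L^2(G_1)$ vanishes on all the right translates of this space, and these are the summands in \eqref{eq:decomp}. On the other hand, $\lambda_G(G_1)''$ lies in the centralizer by \eqref{eq:comm}, and $\Phi$ already maps it onto $L(G_1)$. Therefore $L(G)^{\varphi_G}=\lambda_G(G_1)''$, and $\Phi$ maps this algebra isomorphically onto $L(G_1)$.

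Finally, an approximate identity $(u_i)$ for $G_1$ is also one for $G$. Applying Lemma~\ref{lem:limit} to both groups gives
\[
\varphi_G(x^*x)=\lim_i\|xu_i\|^2=\lim_i\|\Phi(x)u_i\|^2=\varphi_{G_1}(\Phi(x)^*\Phi(x))\qquad x\in L(G)^{\varphi_G}.
\]
Since $\varphi_{G_1}$ is semifinite, (ii) follows.
\end{proof}

\section{Square Integrable Representations}\label{sec:reps}

In this section $G$ is almost unimodular. We call a representation \emph{square integrable} if it is contained in a multiple of the left regular representation. For irreducible and for factorial representations this agrees with the definition by coefficients used in \cite{GGN25} (see \cite[Theorem 2]{DM76} and \cite[Proposition 2.3]{Ros78}).

Since $G_1$ is open, $(\pi,\cH)$ is induced from a representation $(\pi_1,\cH_1)$ of $G_1$ precisely when $\cH_1$ can be realized as a $G_1$-invariant subspace of $\cH$ such that
\[
\cH=\bigoplus_{\delta\in\Delta_G(G)}\cH_\delta,\qquad\text{where }\cH_{\Delta_G(s)}:=\pi(s)\cH_1.
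\]

\begin{thm}[Theorem~\ref{B}]\label{thm:factor}
If $(\pi_1,\cH_1)$ is a factorial square integrable representation of $G_1$, then the representation $(\pi,\cH)$ of $G$ that it induces is factorial and square integrable.
\end{thm}
\begin{proof}
Realize $\cH_1$ inside $L^2(G_1)\otimes\cK$ for some Hilbert space $\cK$. By \eqref{eq:decomp}, its translates span a copy of $\cH$ in $L^2(G)\otimes\cK$. So $\pi$ is square integrable, and it extends to a normal surjection $L(G)\to\pi(G)''$. Such a map sends center onto center. A central element $z\in L(G)$ is fixed by the modular group, so it is a central element of $\lambda_G(G_1)''$ by Theorem~\ref{thm:main}. As $\pi_1$ is factorial, $z$ acts on $\cH_1$ as a scalar. It commutes with $\pi(G)$, so it acts on every $\cH_\delta$ as the same scalar.
\end{proof}

The next fact is needed for Theorem~\ref{D}. In \cite{GGN25} it is derived from \cite[Proposition 7]{DM76}, but it also follows from Theorem~\ref{thm:main}.

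\begin{prop}\label{prop:induced}
Every irreducible square integrable representation $(\pi,\cH)$ of $G$ is induced from an irreducible square integrable representation of $G_1$.
\end{prop}
\begin{proof}
The normal extension of $\pi$ identifies $L(G)z$ with $B(\cH)$ for a central projection $z$. On the centralizer, which contains $z$, the weight $\varphi_G$ is a semifinite trace. So the centralizer contains a non-zero projection $q\le z$ with $\varphi_G(q)<\infty$. On $qL(G)q\cong B(q\cH)$ we have $\varphi_G=\Tr(k\,\cdot\,)$ for a positive trace class operator $k$, and the modular group is conjugation by $k^{it}$. The projection $r$ onto an eigenvector of $k$ is thus a minimal projection of $L(G)$ that commutes with $\Delta_G$.

Now $JrJ\le z$ is a minimal projection of $L(G)'$, so we may identify $\cH$ with its range. It commutes with each $\Delta_G^{it}$ because $J$ and $r$ do. Hence $\cH$ decomposes along \eqref{eq:decomp}, and $\pi$ is induced from the subrepresentation $\cH\cap L^2(G_1)$ of $\lambda_{G_1}$. The latter is irreducible, since a proper subrepresentation would induce a proper subrepresentation of $\pi$.
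\end{proof}

\section{Finite Covolume Subgroups and Murray--von Neumann Dimension}\label{sec:dim}

Again $G$ is almost unimodular. We write $M_f$ for multiplication by $f$. Tonelli's theorem and the interchange of sums and integrals will be applied only to non-negative continuous functions and Radon measures, for which they need no countability hypothesis \cite[Sections 7.2 and 7.4]{Fol99}.

\subsection{Dimension as a trace}

We recall the definitions from \cite[Section 2]{GGLN25}. Let $e_G$ be the projection of $L^2(G)$ onto $L^2(G_1)$. An \emph{$(L(G),\varphi_G)$-module} is a normal unital representation $(\pi,\cH)$ of the von Neumann algebra $\ip{L(G),e_G}$ generated by $L(G)$ and $e_G$. It admits a \emph{standard intertwiner}, that is, an isometry $v\colon\cH\to L^2(G)\otimes\cK$ with $v\pi(x)=(x\otimes1)v$ for all $x$. Let $v_j\colon\cH\to L^2(G)$ be the components of $v$ in an orthonormal basis of $\cK$. Then $v_jv_j^*\in L(G)'$, and the dimension is the number
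\[
\dim_{(L(G),\varphi_G)}(\pi,\cH):=\sum_j\varphi_G(Jv_jv_j^*J)\in[0,\infty],
\]
which does not depend on the choices made.

\begin{lem}\label{lem:trace}
Let $v$ be a standard intertwiner for $(\pi,\cH)$, and let $f\geq0$ be a bounded continuous function on $G$ with $0<\int_Gf<\infty$. Then
\[
\Tr\big(v^*(M_f\otimes1)v\big)=\dim_{(L(G),\varphi_G)}(\pi,\cH)\int_Gf.
\]
\end{lem}
\begin{proof}
The left side is $\sum_j\Tr(M_{\sqrt f}\,v_jv_j^*M_{\sqrt f})$. Taking $x=(v_jv_j^*)^{1/2}$, we see that it suffices to prove
\begin{equation}\label{eq:HS}
\|xM_{\sqrt f}\|_{\HS}^2=\varphi_G(a^*a)\int_Gf\qquad x\in L(G)',\ a:=JxJ.
\end{equation}
If $a=\lambda_G(\xi)$, then $xg=g*J\xi$ for $g\in C_c(G)$, and so $[x^*\eta](s)=\ip{\eta,\lambda_G(s)J\xi}$. For an orthonormal basis $(\eta_n)$ of $L^2(G)$, Parseval's identity gives
\[
\|M_{\sqrt f}\,x^*\|_{\HS}^2=\int_Gf(s)\sum_n|\ip{\eta_n,\lambda_G(s)J\xi}|^2\,ds=\|\xi\|^2\int_Gf.
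\]
Now suppose $\varphi_G(a^*a)=\infty$. Choose $c>0$ with $U:=\{f>c\}$ non-empty, a non-zero $k\in C_c(U)$ with $0\le k\le1$, and an approximate identity $(u_i)$. For large $i$ the contraction $\rho_G(u_i)M_{\sqrt k}$ has range in $L^2(U)$. Also $Jx\rho_G(u_i)J=a\lambda_G(u_i)=\lambda_G(au_i)$, so the first case yields
\[
\|au_i\|^2\int_Gk=\|x\rho_G(u_i)M_{\sqrt k}\|_{\HS}^2\le\|xM_{1_U}\|_{\HS}^2\le c^{-1}\|xM_{\sqrt f}\|_{\HS}^2.
\]
The left side tends to infinity by Lemma~\ref{lem:limit}, which proves \eqref{eq:HS}.
\end{proof}

\subsection{The scaling formula}

Let $H\le G$ be a closed subgroup of \emph{finite covolume}, meaning that $G/H$ has a finite non-zero invariant Radon measure $\mu_{G/H}$. Then $\Delta_H=\Delta_G|_H$, and $\mu_{G/H}$ can be normalized so that Weil's formula
\[
\int_Gf=\int_{G/H}\int_Hf(st)\,dt\,d\mu_{G/H}(sH)
\]
holds for $f\in C_c(G)$ \cite[Section 2.6]{Fol16}, hence for all continuous $f\ge0$. The covolume is $[\mu_G:\mu_H]:=\mu_{G/H}(G/H)$. Since $H_1=H\cap G_1$ is open in $H$, the group $H$ is almost unimodular. Fix a set $D$ of coset representatives for $\Delta_H(H)$ in $\Delta_G(G)$, and elements $s_\delta\in G$ with $\Delta_G(s_\delta)=\delta$ for $\delta\in D$.

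\begin{lem}\label{lem:cutoff}
The set $D$ is finite, and there is a continuous $\beta\colon G\to[0,\infty)$, vanishing outside $\Delta_G^{-1}(D)$, with
\[
\int_H\beta(t^{-1}s)\,dt=1\quad(s\in G)\qquad\text{and}\qquad\int_G\beta=c_D:=\Big(\frac1{|D|}\sum_{\delta\in D}\delta\Big)[\mu_G:\mu_H].
\]
\end{lem}
\begin{proof}
Every closed subgroup of a locally compact group has a Bruhat function \cite[Chapter VII, \S2, no.~4]{Bou04}. For $H_1\le G_1$, after composing with inversion, this is a continuous $b\colon G_1\to[0,\infty)$ with $\int_{H_1}b(t^{-1}n)\,dt=1$ for all $n\in G_1$. Define $\beta(ns_\delta):=b(n)$ for $n\in G_1$ and $\delta\in D$, and let $\beta$ vanish elsewhere.

The first integral depends only on $Hs$, so we may assume $s=ns_\delta$. Then $\Delta_G(t^{-1}s)\in D$ only for $t\in H_1$, and the integral is $\int_{H_1}b(t^{-1}n)\,dt=1$. Next put $m:=\int_{G_1}b>0$. The integral of $\beta$ over $G_1s_\delta$ is $\delta m$, so $\int_G\beta=m\sum_{\delta\in D}\delta$. Weil's formula for $s\mapsto\beta(s^{-1})$ gives
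\[
[\mu_G:\mu_H]=\int_G\beta(s^{-1})\,ds=\int_G\beta(s)\Delta_G(s)^{-1}\,ds=|D|\,m.
\]
Thus $D$ is finite and $\int_G\beta=c_D$.
\end{proof}

Let $e_D:=\sum_{\delta\in D}\lambda_G(s_\delta)e_G\lambda_G(s_\delta)^*$, the projection onto $L^2(\Delta_G^{-1}(D))$. When $\Delta_H(H)=\Delta_G(G)$ we may take $D=\{1\}$, and then $e_D=e_G$ and $c_D=[\mu_G:\mu_H]$.

\begin{thm}[Theorem~\ref{C}]\label{thm:scaling}
There is exactly one normal unital $*$-homomorphism $\theta_D\colon\ip{L(H),e_H}\to\ip{L(G),e_G}$ with $\theta_D(\lambda_H(t))=\lambda_G(t)$ for $t\in H$ and $\theta_D(e_H)=e_D$. It is injective, and for every $(L(G),\varphi_G)$-module $(\pi,\cH)$,
\[
\dim_{(L(H),\varphi_H)}(\pi\circ\theta_D,\cH)=c_D\dim_{(L(G),\varphi_G)}(\pi,\cH).
\]
\end{thm}
\begin{proof}
For $\xi\in C_c(G)$ define
\[
[V\xi](t,s):=\beta(s)^{1/2}\xi(ts)\qquad t\in H,\ s\in G.
\]
For bounded continuous $g\ge0$ on $H$, the substitution $s\mapsto t^{-1}s$ gives
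\begin{equation}\label{eq:V}
\int_H\int_Gg(t)\,|[V\xi](t,s)|^2\,ds\,dt=\int_GF_g|\xi|^2,\qquad\text{where }F_g(s):=\int_Hg(t)\beta(t^{-1}s)\,dt.
\end{equation}
Since $F_1=1$, the map $V$ extends to an isometry $L^2(G)\to L^2(H)\otimes L^2(G)$, and \eqref{eq:V} reads $V^*(M_g\otimes1)V=M_{F_g}$.

Clearly $V\lambda_G(t)=(\lambda_H(t)\otimes1)V$ for $t\in H$. If $\beta(s)>0$, then $\Delta_G(ts)\in D$ exactly when $t\in H_1$, so also $Ve_D=(e_H\otimes1)V$. Thus the range of $V$ reduces $\ip{L(H),e_H}\otimes1$. Consequently $\theta_D(x):=V^*(x\otimes1)V$ is a normal unital $*$-homomorphism with the prescribed values on the generators, and $V\theta_D(x)=(x\otimes1)V$. These values determine $\theta_D$ and place its range in $\ip{L(G),e_G}$.

For injectivity, regard $V\xi$ as the continuous $L^2(H)$-valued function $s\mapsto\beta(s)^{1/2}\xi(\,\cdot\,s)|_H$. If $\theta_D(x)=0$, then $x$ annihilates all of its values. For a fixed $s$ with $\beta(s)>0$, these values exhaust $C_c(H)$ as $\xi$ ranges over $C_c(G)$. Hence $x=0$.

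Finally, if $v$ is a standard intertwiner for $\pi$, then $w:=(V\otimes1)v$ is one for $\pi\circ\theta_D$. Choose $g\ge0$ in $C_c(H)$ with $\int_Hg=1$. Then $F_g$ is continuous and bounded, with $\int_GF_g=\int_G\beta=c_D$. Applying Lemma~\ref{lem:trace} to $H$ and then to $G$, we obtain
\[
\dim_{(L(H),\varphi_H)}(\pi\circ\theta_D,\cH)=\Tr\big(w^*(M_g\otimes1\otimes1)w\big)=\Tr\big(v^*(M_{F_g}\otimes1)v\big)=c_D\dim_{(L(G),\varphi_G)}(\pi,\cH).\qedhere
\]
\end{proof}

\subsection{The Atiyah--Schmid formula}

The group $G_1$ is unimodular. So an irreducible square integrable representation $(\pi_1,\cH_1)$ of $G_1$ has a \emph{formal degree} $d_{\pi_1}>0$ with respect to $\mu_G|_{G_1}$, characterized by the orthogonality relation \cite[Theorem 14.3.3]{Dix77}
\begin{equation}\label{eq:orth}
d_{\pi_1}\int_{G_1}|\ip{\eta,\pi_1(s)\zeta}|^2\,ds=\|\eta\|^2\|\zeta\|^2\qquad\eta,\zeta\in\cH_1.
\end{equation}

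\begin{thm}[Theorem~\ref{D}]\label{thm:AS}
Let $(\pi,\cH)$ be an irreducible square integrable representation of $G$. Let $(\pi_1,\cH_1)$ be any irreducible square integrable representation of $G_1$ inducing it; one exists by Proposition~\ref{prop:induced}. Then $\pi$ extends uniquely to an $(L(G),\varphi_G)$-module $(\widetilde\pi,\cH)$ with $\widetilde\pi(e_G)\cH=\cH_1$, and
\[
\dim_{(L(H),\varphi_H)}(\widetilde\pi\circ\theta_D,\cH)=d_{\pi_1}c_D.
\]
\end{thm}
\begin{proof}
Fix a unit vector $\zeta\in\cH_1$ and set $[v\eta](s):=d_{\pi_1}^{1/2}\ip{\eta,\pi(s)\zeta}$, so that $v\pi(s)=\lambda_G(s)v$. By \eqref{eq:orth}, $v$ maps $\cH_1$ isometrically into $L^2(G_1)$. By translation, it maps each $\cH_\delta$ isometrically into $L^2(\Delta_G^{-1}(\delta))$. So $v$ is an isometry whose range reduces $\ip{L(G),e_G}$. Then $\widetilde\pi(x):=v^*xv$ is the required extension, which is unique because it is prescribed on generators, and $v$ is a standard intertwiner for it. For $f$ as in Lemma~\ref{lem:trace} and an orthonormal basis $(\eta_n)$ of $\cH$,
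\[
\Tr(v^*M_fv)=d_{\pi_1}\int_Gf(s)\sum_n|\ip{\eta_n,\pi(s)\zeta}|^2\,ds=d_{\pi_1}\int_Gf.
\]
Hence $\dim_{(L(G),\varphi_G)}(\widetilde\pi,\cH)=d_{\pi_1}$, and Theorem~\ref{thm:scaling} completes the proof.
\end{proof}

\end{document}
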